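\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathbb{H}^{\infty}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

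\title[Simple groups acting birationally on surfaces]{A short proof of the classification of simple groups acting birationally on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Urech's classification of the simple groups of birational transformations of compact K\"ahler surfaces. Loxodromic elements are excluded by Hilbert's basis theorem and small cancellation, with no analysis of monomial maps. The argument also shows that an infinite simple subgroup of the plane Cremona group over any field embeds into $\PGL_3$ of an extension field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $\kk$ be a field. The \emph{plane Cremona group} $\Cr_2(\kk)=\Bir(\p^2_{\kk})$ acts isometrically on a hyperbolic space $\h$ of infinite dimension (\cite{Can11}). By applying small cancellation theory to this action, Cantat and Lamy found proper normal subgroups of $\Cr_2(\kk)$ for algebraically closed $\kk$, and Lonjou did so for every field (\cite{CL13}, \cite{Lon16}). Urech then determined which simple groups occur as groups of birational transformations of a surface. The purpose of this paper is to give a short proof of his theorem:

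\begin{theorem}[{Urech, \cite[Theorem 1.1]{Ure20}}]\label{main}
A simple group $G$ admits a non-trivial action by birational transformations
\begin{enumerate}
\item on a rational complex projective surface if and only if $G$ embeds into $\PGL_3(\C)$;
\item on some non-rational compact K\"ahler surface of Kodaira dimension $-\infty$ if and only if $G$ is finite or embeds into $\PGL_2(\C)$;
\item on some compact K\"ahler surface of Kodaira dimension $\geq 0$ if and only if $G$ is finite.
\end{enumerate}
\end{theorem}

The difficulty lies in part (1). We deduce it from a statement that holds over all fields. An element of $\Cr_2(\kk)$ is \emph{loxodromic} if its translation length on $\h$ is positive.

\begin{theorem}\label{anyfield}
Let $\kk$ be a field and $G\subset\Cr_2(\kk)$ a simple group.
\begin{enumerate}
\item No element of $G$ is loxodromic.
\item If $G$ is infinite, then $G$ embeds into $\PGL_3(\KK)$ for some field extension $\KK$ of $\kk$.
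\end{enumerate}
\end{theorem}

For $\kk=\C$, the proof of the first assertion takes up the larger part of \cite{Ure20}. It starts from Shepherd-Barron's description of tight elements (\cite{SB13}), which relies on Cantat's appendix to \cite{DP12} and forces each loxodromic element of $G$ to be conjugate to a monomial map. A loxodromic element that is not of this kind is then constructed by following contracted curves on toric surfaces, with the help of the Blanc--Cantat bound on conjugating maps (\cite{BC16}) and Xie's semicontinuity theorem (\cite{Xie15}).

None of this is needed here. For a loxodromic element $g$, let $E(g)$ be the pointwise stabilizer of its axis. By Hilbert's basis theorem, these groups satisfy the descending chain condition. The main new observation is that, for two loxodromic elements $g$ and $h$, a suitable sign and large $n$,
\[
E(g^nh^{\pm n})\subset E(g)\cap E(h).
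\]
So among the groups $E(g)$ with $g\in G$ there is a smallest one. It is normalized by $G$ and therefore meets $G$ trivially. Small cancellation then applies to $g$ and contradicts simplicity.

For groups without loxodromic elements, \cite{Ure20} uses the classification of parabolic transformations, the structure of automorphism groups of Halphen surfaces, and the classifications of groups of elliptic elements (\cite{Ure21}) and of maximal algebraic subgroups (\cite{Bla09}). We replace these by a direct argument with an invariant divisor class and an ultraproduct. Apart from classical surface theory and the construction of $\h$, we only quote two general theorems on groups acting on hyperbolic spaces (Theorems \ref{fixedpoint} and \ref{dgo}). Some input like the second one is to be expected, since Theorem \ref{main} implies that $\Cr_2(\C)$ is not simple.

Finitely generated linear groups are residually finite (\cite{Mal40}). Hence Theorem \ref{anyfield}(2) also recovers the main case of another result from \cite{Ure20}:

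\begin{corollary}
For every field $\kk$, the finitely generated simple subgroups of $\Cr_2(\kk)$ are finite.
\end{corollary}

\section{Preliminaries}

From now on $\kk$ is algebraically closed. This costs nothing in Theorem \ref{anyfield}, as $\Cr_2(\kk)\subset\Cr_2(\overline{\kk})$. The following elementary facts will be used freely.
\begin{itemize}
\item A simple subgroup of a group with a finite subnormal series embeds into one of the factors of the series.
\item An infinite simple group is non-abelian and has no proper subgroup of finite index. All its homomorphisms to $\GL_n(\Z)$ are trivial, because they are trivial modulo every prime.
\item A field of characteristic $0$ and cardinality at most $|\C|$ embeds into $\C$.
\end{itemize}

\subsection{The Picard--Manin space}

We refer to \cite{Can11} and \cite{CL13} for the following construction. A \emph{model} is a smooth projective surface $Y$ together with a birational map to $\p^2$, through which $\Cr_2(\kk)$ is identified with $\Bir(Y)$. The direct limit of the spaces $\NS(Y)_\R$ under pull-back has a basis that consists of the class $\ell$ of a line and of the exceptional classes $e_p$, where $p$ runs through the proper and infinitely near points of $\p^2$. We call the elements of this limit \emph{finite classes}. They are the finitely supported vectors in the Hilbert space
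\[
\ZZ=\Bigl\{\alpha=a\ell+\sum_p a_pe_p \Bigm| \sum_p a_p^2<\infty\Bigr\},
\]
which carries the intersection form $\alpha^2=a^2-\sum_pa_p^2$. The group $\Cr_2(\kk)$ acts on $\ZZ$ by bounded linear maps that preserve this form and the set of finite classes. For every $f\in\Cr_2(\kk)$:
\begin{itemize}
\item $\ell\cdot f\ell=\deg(f)$;
\item for all but finitely many $p$, the class $fe_p$ is again of the form $e_q$;
\item if $\pi,\eta\colon X\to Y$ is a resolution of $f$ on a model $Y$, so that $\eta=f\pi$, then $f$ fixes $\alpha\in\NS(Y)_\R$ if and only if $\pi^*\alpha=\eta^*\alpha$.
\end{itemize}

The hyperbolic space is $\h=\{x\in\ZZ\mid x^2=1,\ x\cdot\ell>0\}$, with the metric $\cosh\dist(x,y)=x\cdot y$. Its boundary points are the rays spanned by the isotropic vectors $u$ with $u\cdot\ell>0$. Two non-proportional such vectors $u,w$ satisfy $u\cdot w>0$ and are joined by a geodesic line $\Lambda$. Projecting to the plane spanned by $u$ and $w$ gives
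\begin{equation}\label{distline}
\cosh^2\dist(x,\Lambda)=\frac{2(x\cdot u)(x\cdot w)}{u\cdot w}.
\end{equation}
As in finite dimension, two geodesic lines with a common endpoint are asymptotic at this endpoint, and for every isometry $f$ the function $x\mapsto\dist(x,fx)$ is convex along geodesics.

The \emph{translation length} of $g$ is $L(g)=\inf_x\dist(x,gx)$. If $g$ is loxodromic, it translates a unique geodesic line $\Ax(g)$ by $L(g)$. The endpoints of this axis are $g^{\pm}=\lim_{n\to\infty}g^{\pm n}x$, for any $x\in\h$, and they are spanned by eigenvectors with eigenvalues $e^{\pm L(g)}$. Conversely, an element $g$ with a real eigenvalue $>1$ is loxodromic, and the corresponding eigenline gives $g^+$.

The next theorem is part of Gromov's classification of actions on hyperbolic spaces (\cite[\S 8]{Gro87}); see \cite[\S 6]{Can11} for $\h$.

\begin{theorem}\label{fixedpoint}
A group of isometries of $\h$ without loxodromic elements fixes a point of $\h\cup\partial\h$.
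\end{theorem}

Such a group acts trivially on an invariant ray, by the above remark on eigenvalues. So it fixes a vector $\alpha\neq0$ with $\alpha^2\geq0$. We also need the following standard property of products.

\begin{lemma}\label{product}
Let $g,h$ be loxodromic with $g^+\neq h^-$ and $g^-\neq h^+$, and let $\Lambda$ be the line joining $h^-$ to $g^+$. Then $g^nh^n$ is loxodromic for large $n$, and $\dist(x,\Ax(g^nh^n))$ tends to $\dist(x,\Lambda)$ for every $x\in\h$.
\end{lemma}

\begin{proof}
Represent $g^\pm$ and $h^\pm$ by vectors $u^\pm$ and $w^\pm$ with $u^+\cdot u^-=w^+\cdot w^-=1$. The powers of $g$ are uniformly bounded on the negative definite orthogonal complement of $u^+$ and $u^-$. Hence $e^{-nL(g)}g^n$ converges in operator norm to $v\mapsto(v\cdot u^-)u^+$. The same applies to $h$, so $e^{-nL(g)-nL(h)}g^nh^n$ converges to the rank one operator
\[
v\mapsto (v\cdot w^-)(w^+\cdot u^-)\,u^+.
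\]
Its eigenvalue on $u^+$ is $(u^+\cdot w^-)(w^+\cdot u^-)>0$. A simple isolated eigenvalue and its eigenline vary continuously with the operator. So for large $n$ the element $g^nh^n$ has a real eigenvalue $>1$ with an eigenvector tending to $u^+$. Thus it is loxodromic, and $(g^nh^n)^+\to g^+$. The same argument for $h^{-n}g^{-n}$ gives $(g^nh^n)^-\to h^-$, and we conclude by \eqref{distline}.
\end{proof}

\subsection{Degrees}

For $a\in\Cr_2(\kk)$, an integer $m\geq1$ and a real number $r\geq0$, put
\begin{align*}
B(a,m,r)&=\{f\in\Cr_2(\kk)\mid\dist(a\ell,f^ma\ell)\leq r\}\\
&=\{f\in\Cr_2(\kk)\mid\deg(a^{-1}f^ma)\leq\cosh r\}.
\end{align*}

\begin{definition}
A subset of $\Cr_2(\kk)$ is \emph{degree-closed} if its elements have bounded degree and it is the intersection of a family of sets $B(a,m,r)$.
\end{definition}

Boundedness is automatic if the family contains a set $B(\id,1,r)$. The next lemma is the only algebraic geometry that enters Section \ref{loxsection}. It reflects basic properties of the Zariski topology on $\Cr_2(\kk)$ (see \cite{BF13}), but a direct proof is short.

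\begin{lemma}\label{noether}
Every decreasing sequence $C_1\supset C_2\supset\cdots$ of degree-closed sets is stationary.
\end{lemma}

\begin{proof}
Let $d$ bound the degrees in $C_1$ and let $W$ be the vector space of triples of forms of degree $d$ in three variables. Allowing common factors, every element of $C_1$ is represented by some $F\in W$.

Consider a set $B(a,m,r)$ and put $e=\lfloor\cosh r\rfloor$. By formally composing fixed triples for $a^{-1}$ and $a$ with $m$ copies of $F$, we obtain a triple of forms $(H_0,H_1,H_2)$ whose coefficients are polynomial functions of $F\in W$. If $F$ represents a birational map $f$, then this triple is non-zero, since all the maps involved are dominant, and it represents $a^{-1}f^ma$. This map has degree $\leq e$ if and only if there is a non-zero triple $(Q_0,Q_1,Q_2)$ of forms of degree $e$ such that
\[
H_iQ_j=H_jQ_i\quad\text{for all } i,j.
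\]
This is a homogeneous linear system in the coefficients of the $Q_i$. It has a non-zero solution exactly when certain minors vanish, and these minors are polynomials in $F$.

Taking intersections, we find algebraic subsets $V_n\subset W$ such that a triple representing a birational map $f$ lies in $V_n$ if and only if $f\in C_n$. The sequence $V_1\cap\dots\cap V_n$ is stationary by Hilbert's basis theorem, hence so is the sequence $C_n$.
\end{proof}

\subsection{Groups preserving a fibration}

The \emph{de Jonqui\`eres group} $\J\simeq\PGL_2(\kk(t))\rtimes\PGL_2(\kk)$ is the stabilizer in $\Cr_2(\kk)$ of a pencil of lines. If $C$ is a smooth rational curve with $C^2=0$ on a model, then $|C|$ is a pencil without base-points, and it is birationally equivalent to a pencil of lines by the theorem of Noether, Enriques and Tsen (\cite[Chapter 11]{Bad01}). A group that preserves $|C|$ is therefore conjugate into $\J$.

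We call a subgroup $\Gamma\subset\Cr_2(\kk)$ \emph{standard} if it is conjugate into $\PGL_3(\kk)$ or into $\J$. Since $\PGL_2$ embeds into $\PGL_3$, a standard group $\Gamma$ has a normal subgroup $N$ such that $N$ and $\Gamma/N$ both embed into $\PGL_3(\kk(t))$. In particular, a simple standard group embeds into $\PGL_3(\kk(t))$.

\begin{lemma}\label{trivialNS}
A group of automorphisms of a model $Y$ that acts trivially on $\NS(Y)$ is standard.
\end{lemma}

\begin{proof}
A $(-1)$-curve is determined by its class, so it is invariant and can be contracted equivariantly. The action on the N\'eron--Severi group remains trivial. Repeating this, we arrive at $\p^2$ or at a Hirzebruch surface. In the second case the class of a fiber is fixed, so the ruling is preserved.
\end{proof}

\subsection{Small cancellation}

\begin{definition}
Let $G$ act by isometries on a Gromov hyperbolic geodesic space. A loxodromic element $g\in G$ is \emph{WPD in $G$} if for some (equivalently, every) point $x$ and every $r\geq0$ there is an $n\geq1$ such that only finitely many elements of $G$ move both $x$ and $g^nx$ by at most $r$.
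\end{definition}

We use the following theorem of Dahmani, Guirardel and Osin in the form stated in the introduction of \cite{Lon16}.

\begin{theorem}[{\cite[Theorem 5.3 and Proposition 6.34]{DGO17}}]\label{dgo}
Let $g$ be WPD in $G$ and let $c>0$. Then there is an $n\geq1$ such that all non-trivial elements of the normal closure of $g^n$ in $G$ have translation length $>c$.
\end{theorem}

For $c=L(g)$, this normal closure does not contain $g$. So a group with a WPD element is not simple.

\subsection{Non-rational surfaces}

For non-rational surfaces we argue essentially as in \cite{Ure20}. The facts from the classification of surfaces can be found in \cite{BHPV04}.

\begin{lemma}\label{nonrational}
Let $S$ be a non-rational compact K\"ahler surface and $G\subset\Bir(S)$ an infinite simple group. Then $S$ has Kodaira dimension $-\infty$ and $G$ embeds into $\PGL_2(\C)$.
\end{lemma}

\begin{proof}
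Suppose that the Kodaira dimension is non-negative. After replacing $S$ by its minimal model, which is again K\"ahler, we have $\Bir(S)=\Aut(S)$. The group $G$ acts trivially on $H^2(S,\Z)$ modulo torsion, so it fixes a K\"ahler class. By the theorems of Fujiki and Lieberman (\cite{Fuj78}, \cite{Lie78}), $\Aut^0(S)$ has finite index in the stabilizer of a K\"ahler class, and it is a compact torus because the Kodaira dimension is non-negative. Thus $G$ has an abelian subgroup of finite index, which is impossible.

So $S$ is birational to $\p^1\times C$ for a curve $C$ of positive genus, and $\Bir(S)\simeq\PGL_2(\C(C))\rtimes\Aut(C)$. As $\Aut(C)$ has an abelian subgroup of finite index, $G$ embeds into $\PGL_2(\C(C))$, hence into $\PGL_2(\C)$.
\end{proof}

\section{Subgroups containing loxodromic elements}\label{loxsection}

This section is devoted to the first assertion of Theorem \ref{anyfield}:

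\begin{theorem}\label{lox}
A subgroup of $\Cr_2(\kk)$ that contains a loxodromic element is not simple.
\end{theorem}

In Section \ref{oneaxis} we apply Lemma \ref{noether} to the stabilizer of a single axis. In Section \ref{twoaxes} we compare the stabilizers of different axes, and in Section \ref{loxproof} we show that a smallest stabilizer yields a WPD element.

\subsection{The stabilizer of an axis}\label{oneaxis}

Let $g$ be loxodromic and let $T(g)\subset\Cr_2(\kk)$ be the group of all elements that fix both $g^+$ and $g^-$. It acts on $\Ax(g)$ by translations, which defines a homomorphism $\tau\colon T(g)\to\R$. The kernel of $\tau$ is the pointwise stabilizer $E(g)$ of $\Ax(g)$ in $\Cr_2(\kk)$.

\begin{lemma}\label{axis}
Let $g\in\Cr_2(\kk)$ be loxodromic.
\begin{enumerate}
\item The group $E(g)$ is degree-closed.
\item The image of $\tau$ is discrete.
\item For every $r\geq0$ there is a constant $D(g,r)$ with the following property: if $x,y\in\Ax(g)$ satisfy $\dist(x,y)\geq D(g,r)$, then every $f\in\Cr_2(\kk)$ that moves both $x$ and $y$ by at most $r$ belongs to $T(g)$.
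\end{enumerate}
\end{lemma}

Part (2) also follows from the gap property of \cite{BC16}. Part (3) is a version of the rigidity of axes proved by Shepherd-Barron (\cite{SB13}), to whom, as far as we know, the use of noetherianity for this purpose is due.

\begin{proof}
Let $x_0$ be the point of $\Ax(g)$ closest to $\ell$ and put $\rho=\dist(\ell,x_0)$, so that $\dist(g^i\ell,g^ix_0)=\rho$ for all $i\in\Z$. Note that an element that moves all the points $g^i\ell$ by a bounded amount fixes their limits $g^\pm$, and so belongs to $T(g)$.

(1) We claim that
\[
E(g)=\bigcap_{i\in\Z,\ m\geq1}B(g^i,m,2\rho).
\]
The inclusion $\subset$ is the triangle inequality. If $f$ lies in the intersection, the conditions with $m=1$ give $f\in T(g)$. Those with $i=0$ say that the sequence $f^m\ell$ is bounded, so $\tau(f)=0$.

(2) By Lemma \ref{noether}, the sequence $C_n=\bigcap_{m=1}^nB(\id,m,2\rho+1)$ is constant from some index $N$ on. If $f\in T(g)$ and $|\tau(f)|\leq1/N$, then $f\in C_N$. Hence $f$ lies in every $C_n$, the sequence $f^m\ell$ is bounded, and $\tau(f)=0$.

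(3) By Lemma \ref{noether}, the sequence $C'_n=\bigcap_{|i|\leq n}B(g^i,1,r+2\rho)$ is constant from some index $M$ on. The elements of $C'_M$ then move every $g^i\ell$ by at most $r+2\rho$, so $C'_M\subset T(g)$. Put $D(g,r)=(2M+1)L(g)$, and let $x,y,f$ be as in the statement. There is a $j\in\Z$ such that the segment $[x,y]$ contains the points $g^{j+i}x_0$ for all $|i|\leq M$. By convexity, $f$ moves these points by at most $r$, so it moves the corresponding points $g^{j+i}\ell$ by at most $r+2\rho$. This means that $g^{-j}fg^j\in C'_M$, and therefore $f\in T(g)$.
\end{proof}

\subsection{Comparing two axes}\label{twoaxes}

\begin{lemma}\label{directed}
For any two loxodromic elements $g,h\in\Cr_2(\kk)$ there is a loxodromic element $s\in\langle g,h\rangle$ such that $E(s)\subset E(g)\cap E(h)$.
\end{lemma}

\begin{proof}
If $g^+=h^-$ or $g^-=h^+$, then $g^+\neq h^+$ and $g^-\neq h^-$. So, after replacing $h$ by $h^{-1}$ if necessary, Lemma \ref{product} applies. The line $\Lambda$ from $h^-$ to $g^+$ is asymptotic to $\Ax(g)$ at one end and to $\Ax(h)$ at the other. We can therefore choose points $x,y\in\Ax(g)$ and $x',y'\in\Ax(h)$, all at distance $<1$ from $\Lambda$, with
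\[
\dist(x,y)\geq D(g,2)\quad\text{and}\quad\dist(x',y')\geq D(h,2).
\]
For large $n$, the element $s=g^nh^n$ is loxodromic and the four points are at distance $<1$ from $\Ax(s)$. An element $f\in E(s)$ thus moves each of them by less than $2$, and Lemma \ref{axis}(3) gives $f\in T(g)\cap T(h)$. Since $f$ has a fixed point in $\h$, its orbits are bounded. So it induces the trivial translation on both axes.
\end{proof}

\subsection{Proof of Theorem \ref{lox}}\label{loxproof}

Suppose that $G\subset\Cr_2(\kk)$ is simple and contains a loxodromic element. By Lemmas \ref{noether} and \ref{axis}(1), we can choose a loxodromic $g\in G$ for which $E(g)$ is minimal with respect to inclusion. Lemma \ref{directed} then shows that $E(g)\subset E(h)$ for all loxodromic $h\in G$. In particular,
\[
E(g)\subset E(aga^{-1})=aE(g)a^{-1}\quad\text{for all }a\in G.
\]
So $G\cap E(g)$ is a normal subgroup of $G$. It does not contain $g$, hence it is trivial. In other words, $\tau$ is injective on $G\cap T(g)$.

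Let $x\in\Ax(g)$ and $r\geq0$, and choose $n$ with $nL(g)\geq D(g,r)$. If $f\in G$ moves $x$ and $g^nx$ by at most $r$, then $f\in T(g)$ by Lemma \ref{axis}(3), and $|\tau(f)|\leq r$. By Lemma \ref{axis}(2), this leaves finitely many possibilities for $\tau(f)$, and hence for $f$. So $g$ is WPD in $G$, and Theorem \ref{dgo} contradicts the simplicity of $G$.\qed

\section{Proof of Theorems \ref{main} and \ref{anyfield}}

\subsection{The parabolic and elliptic case}

A group without loxodromic elements fixes a non-zero class of non-negative square. The first lemma treats the case where this class is finite. Its middle step adapts the classical proof of the uniqueness of minimal models.

\begin{lemma}\label{model}
Let $\Gamma\subset\Cr_2(\kk)$ be a group that fixes a finite class $\alpha\neq0$ with $\alpha^2\geq0$ and is not conjugate into $\J$. Then $\Gamma$ acts by automorphisms on some model $Y$. If $\alpha^2>0$, one can take for $Y$ a del Pezzo surface.
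\end{lemma}

\begin{proof}
Call a class \emph{admissible} if it is non-zero, fixed by $\Gamma$ and of non-negative square. Among the models $Y$ for which $\NS(Y)_\R$ contains an admissible class, choose one of minimal Picard number. We claim:
\begin{itemize}
\item[$(*)$] If $\beta\in\NS(Y)_\R$ is admissible, there is no irreducible curve $C\subset Y$ with $\beta\cdot C=0$ and $K_Y\cdot C<0$.
\end{itemize}
Suppose that $C$ is such a curve. By the Hodge index theorem, either $C^2<0$, or $C^2=0$ and the class of $C$ is proportional to $\beta$. In the first case $C$ is a $(-1)$-curve by adjunction, and $\beta$ is a pull-back under its contraction. This contradicts the choice of $Y$. In the second case $C$ is smooth and rational by adjunction, and $\Gamma$ fixes its class. Since numerical and linear equivalence agree on rational surfaces, $\Gamma$ preserves the pencil $|C|$, so it is conjugate into $\J$. This proves $(*)$.

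Suppose that some $f\in\Gamma$ is not an automorphism of $Y$, and let $\pi,\eta\colon X\to Y$ be its minimal resolution. The two morphisms consist of the same positive number of blow-ups, so $\eta$ contracts a $(-1)$-curve $C'$. As the resolution is minimal, $C=\pi(C')$ is a curve. For an admissible $\beta\in\NS(Y)_\R$ we obtain
\[
\beta\cdot C=\pi^*\beta\cdot C'=\eta^*\beta\cdot C'=0,\qquad K_Y\cdot C=\pi^*K_Y\cdot C'\leq K_X\cdot C'=-1,
\]
where the inequality holds because $K_X-\pi^*K_Y$ is effective and $\pi$-exceptional. This contradicts $(*)$. Hence $\Gamma\subset\Aut(Y)$.

If $\alpha^2>0$, then $\Gamma$ has bounded orbits in $\h$. The orbit of an ample class is then a bounded subset of the lattice $\NS(Y)$. So it is finite, and its sum is an invariant ample class $A$. Since $Y$ is rational, $K_Y$ is not nef, and neither is $A+sK_Y$ for large $s$. By Mori's cone theorem (\cite[Theorem 1.24]{KM98}), the closed cone of curves is generated by its part where $A+sK_Y\geq0$ together with finitely many irreducible curves. Let $t\in(0,s)$ be minimal such that $\beta=A+tK_Y$ vanishes on one of these curves, say $C$. Then $K_Y\cdot C<0$. Moreover, $\beta$ is invariant and nef, so $\beta^2\geq0$. Now $(*)$ forces $\beta=0$, which means that $-K_Y$ is ample.
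\end{proof}

If the invariant class is not finite, we truncate it. This idea is due to Cantat (see \cite[Proposition 6.14]{Can11}).

\begin{lemma}\label{truncate}
Let $\Gamma\subset\Cr_2(\kk)$ be a finitely generated group that fixes a class $\alpha$ which is not finite and satisfies $\alpha^2\geq0$. Then $\Gamma$ fixes a finite class of positive square.
\end{lemma}

\begin{proof}
Write $\alpha=a\ell+\sum a_pe_p$, fix a finite symmetric generating set of $\Gamma$, and put $P=\{p\mid0<|a_p|<\epsilon\}$. As infinitely many $a_p$ are non-zero and $\sum a_p^2<\infty$, this set is non-empty for every $\epsilon>0$. For small $\epsilon$ it avoids any given finite set, so we may assume that each generator sends each $e_p$ with $p\in P$ to some $e_q$. The invariance of $\alpha$ gives $a_q=a_p$, and in particular $q\in P$. Thus $\Gamma$ permutes the classes $e_p$, $p\in P$, and fixes $\gamma=\sum_{p\in P}a_pe_p$. The invariant class $\alpha-\gamma$ is finite, and its square is $\alpha^2+\sum_{p\in P}a_p^2>0$.
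\end{proof}

The case of finite groups is classical. It follows from Lemma \ref{model} and the textbook description of del Pezzo surfaces (\cite[Chapter 8 and Section 9.5]{Dol12}).

\begin{lemma}\label{finite}
A finite simple group $G\subset\Cr_2(\C)$ embeds into $\PGL_3(\C)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is neither cyclic nor standard. It fixes the finite class $\sum_{f\in G}f\ell$, whose square is positive. By Lemmas \ref{model} and \ref{trivialNS}, $G$ acts by automorphisms on a del Pezzo surface $Y$, and the action on $\NS(Y)$ is faithful.

If $K_Y^2\geq4$, the group of isometries of $\NS(Y)$ that fix $K_Y$ is solvable, $\mathcal S_5$ or $(\Z/2\Z)^4\rtimes\mathcal S_5$. If $K_Y^2=3$, then $Y$ is a cubic surface and $\Aut(Y)$ is solvable or $\mathcal S_5$. In these cases $G\simeq\mathcal A_5\subset\PGL_3(\C)$. If $K_Y^2=2$, the anticanonical double cover $Y\to\p^2$ gives a homomorphism $G\to\PGL_3(\C)$ whose kernel has order at most $2$, and is therefore trivial. If $K_Y^2=1$, then $G$ fixes the base-point of $|-K_Y|$ and acts faithfully on the tangent plane there, so $G\subset\GL_2(\C)\subset\PGL_3(\C)$.
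\end{proof}

\subsection{Proofs}

To pass from finitely generated subgroups to the whole group we use Malcev's local method (\cite{Mal40}), in the language of ultraproducts. Urech applied this method to torsion subgroups of $\Cr_2(\C)$ in \cite{Ure21}.

\begin{proof}[Proof of Theorem \ref{anyfield}]
Part (1) is Theorem \ref{lox}. Let $G$ be infinite. By (1) and Theorem \ref{fixedpoint}, it fixes a class $\alpha\neq0$ with $\alpha^2\geq0$.

Assume first that $\alpha$ is finite. By Lemma \ref{model}, $G$ is conjugate into $\J$ or acts by automorphisms on a model $Y$. In the latter case it acts trivially on the lattice $\NS(Y)$, being infinite and simple, and Lemma \ref{trivialNS} applies. So $G$ is standard in both cases and embeds into $\PGL_3(\kk(t))$.

Assume now that $\alpha$ is not finite. We claim that every finitely generated subgroup $\Gamma\subset G$ has a series
\begin{equation}\label{series}
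1\trianglelefteq\Gamma_2\trianglelefteq\Gamma_1\trianglelefteq\Gamma
\end{equation}
in which $\Gamma/\Gamma_1$ embeds into $\GL_9(\F_3)$, while $\Gamma_1/\Gamma_2$ and $\Gamma_2$ embed into $\PGL_3(\kk(t))$. If $\Gamma$ is standard, take $\Gamma_1=\Gamma$. Otherwise $\Gamma$ acts by automorphisms on a del Pezzo surface $Y$, by Lemmas \ref{truncate} and \ref{model}. Let $\Gamma_1$ be the kernel of the action on $\NS(Y)$; it is standard by Lemma \ref{trivialNS}. The lattice $\NS(Y)$ has rank at most $9$, and the orthogonal complement of the invariant class $K_Y$ is negative definite. So $\Gamma/\Gamma_1$ is a finite subgroup of $\GL_9(\Z)$, and it embeds into $\GL_9(\F_3)$ by Minkowski's lemma. This proves the claim.

Let $I$ be the set of finitely generated subgroups of $G$. The sets $I_f=\{\Gamma\in I\mid f\in\Gamma\}$, for $f\in G$, have the finite intersection property, so they all belong to some ultrafilter $\mathcal U$ on $I$. By sending $f$ to the family that equals $f$ on $I_f$ and $\id$ elsewhere, we embed $G$ into the ultraproduct $\prod_{\mathcal U}\Gamma$. The ultraproduct of the series \eqref{series} is a subnormal series of this group. Its top factor embeds into the ultrapower of $\GL_9(\F_3)$, which is $\GL_9(\F_3)$ itself. The other two factors embed into the ultrapower of $\PGL_3(\kk(t))$, which is $\PGL_3(\KK)$, where the field $\KK$ is the ultrapower of $\kk(t)$. The simple group $G$ embeds into one of the three factors. As it is infinite, it embeds into $\PGL_3(\KK)$.
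\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A non-trivial action of a simple group is faithful. Let $G\subset\Cr_2(\C)$ be simple. If $G$ is finite, it embeds into $\PGL_3(\C)$ by Lemma \ref{finite}. Otherwise Theorem \ref{anyfield} embeds it into $\PGL_3(\KK)$ for a field $\KK$ of characteristic $0$. Choose a matrix for each element of $G$. Since $|G|\leq|\Cr_2(\C)|=|\C|$, the entries of these matrices generate a field of cardinality at most $|\C|$, and this field embeds into $\C$. So the condition in (1) is necessary. The conditions in (2) and (3) are necessary by Lemma \ref{nonrational}.

Conversely, $\PGL_3(\C)$ acts faithfully on $\p^2$, hence birationally on every rational surface, and $\PGL_2(\C)$ acts faithfully on the product of $\p^1$ with a curve of positive genus. A finite group $G$ is a quotient of the fundamental group of a compact Riemann surface of large genus. It acts faithfully on the associated Galois cover $C$, which has genus at least $2$. Hence it acts faithfully on the non-rational surfaces $\p^1\times C$ and $C\times C$, whose Kodaira dimensions are $-\infty$ and $2$.
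\end{proof}

\end{document}
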